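\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\Hn}{\mathbb{H}^{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cn}{\mathbb{C}^{n}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dirac}{\boldsymbol{\delta}}
\newcommand{\lea}{\lessapprox}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The critical index of bilinear Riesz means]{The critical index of bilinear Riesz means on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical index $\alpha(p_1,p_2)$ for the boundedness from $L^{p_1}\times L^{p_2}$ to $L^p$, $1/p=1/p_1+1/p_2$, of the bilinear Riesz means of the sublaplacian on the Heisenberg group $\Hn$. Let $d=2n+1$ and $p_1\le p_2$. We prove that $\alpha(p_1,p_2)=\max\{d-1-\frac dp,\frac{d-1}2-\frac d{p_2}\}$ whenever $p\ge \frac d{d-2}$. In the range $p<1$ we prove that $\alpha(1,1)=d-\frac12$ and $\alpha(1,2)=\frac d2-\frac14$. For all remaining exponents we give upper and lower bounds which differ by at most $\frac12$.
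\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

The bilinear Bochner-Riesz problem asks for which $\alpha$ the bilinear Fourier multiplier $(1-|\xi|^2-|\eta|^2)_+^\alpha$ maps $L^{p_1}\times L^{p_2}$ to $L^p$. Here and throughout, $1\le p_1,p_2\le\infty$ and $1/p=1/p_1+1/p_2$. The problem was studied systematically by Bernicot, Grafakos, Song and Yan \cite{BGSY}, and was related to square functions by Jeong, Lee and Vargas \cite{JLV}.

Liu and Wang \cite{LW} raised the same question on the Heisenberg group $\Hn$. If $\cL f=\int_0^\infty\mu\,f*E_\mu\,d\mu$ is the spectral decomposition of the sublaplacian, the bilinear Riesz means of order $\alpha>0$ are
\[
S^\alpha(f,g)=\int_0^\infty\!\!\int_0^\infty(1-\mu-\mu')_+^\alpha\,(f*E_\mu)(g*E_{\mu'})\,d\mu\,d\mu',\qquad f,g\in\mathcal S(\Hn).
\]
The \emph{critical index} $\alpha(p_1,p_2)$ is the least $\alpha_0\ge0$ such that $S^\alpha$ is bounded from $L^{p_1}\times L^{p_2}$ to $L^p$ for all $\alpha>\alpha_0$. Liu and Wang bounded it from above in terms of the homogeneous dimension $Q=2n+2$. Bagchi, Molla and Singh \cite{BMS}, working on M\'etivier groups, replaced $Q$ by the topological dimension $d=2n+1$ when $p_1,p_2\ge2$. Singh \cite{Singh} brought the square function method of \cite{JLV} to those groups. His Stein-Tomas exponent is infinite on $\Hn$, where that method leads to the index $(d-1)(1-1/p)$ for $p_1,p_2\ge2$. M\"uller, Niedorf, Seeger and Stovall \cite{MNSS} proved a sharp square function estimate on $L^q(\Hn)$ for $q>2(d+1)/(d-2)$. With the argument of \cite{JLV}, it leads to the index $d-1-d/p$ when both $p_1$ and $p_2$ lie in this range.

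We determine the critical index exactly whenever $p\ge d/(d-2)$, with no further condition on $p_1$ and $p_2$, and at the points $(1,1,\frac12)$ and $(1,2,\frac23)$. Our upper bound is smaller than that of \cite{LW} everywhere except at $(2,2,1)$, where both vanish. At the other points from which \cite{LW} interpolates, the comparison is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|ccccc}
$(p_1,p_2)$ & $(\infty,\infty)$ & $(2,\infty)$ & $(1,\infty)$ & $(1,2)$ & $(1,1)$\\ \hline
upper bound in \cite{LW} & $d+\frac12$ & $\frac d2$ & $\frac{d+1}2$ & $\frac{d+1}2$ & $d+1$\\
upper bound in \cite{BMS} & $d-\frac12$ & $\frac{d-1}2$ & $\frac{d+1}2$ & $\frac{d+1}2$ & $d+1$\\
critical index & $d-1$ & $\frac{d-1}2$ & in $[\frac d2-\frac13,\frac d2]$ & $\frac d2-\frac14$ & $d-\frac12$
\end{tabular}
\end{center}
In particular the index $\frac{d-1}2$ of the linear Riesz means on $L^1$ is not the answer at $(1,\infty,1)$ or $(1,2,\frac23)$, and our formula for $p\ge d/(d-2)$ does not extend to all $p\ge1$. We do not determine the critical index for all exponents. Outside the cases listed in Corollary \ref{cor}, a gap of at most $\frac12$ remains. Nor do we consider boundedness at the critical index itself.

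Three features of the Heisenberg group shape the proofs. First, there is no Stein-Tomas theorem \cite{Mull}. As in \cite{Nie,BMS} we decompose dyadically in the central frequency. We then use the projection bounds of Koch and Ricci \cite{KR} to estimate a square function in mixed norms, which lets us move integrability in the horizontal variable from one factor to the other. Second, the functions in M\"uller's counterexample \cite{Mull} stay near a vertical line under the Schr\"odinger flow. Paired with a focusing wave, they give a necessary condition which does not depend on $p_1$. Third, the Schr\"odinger kernel oscillates along many geodesics and has caustics. At $(1,2,\frac23)$, where the Cauchy-Schwarz inequality loses $\frac14$, we refine the decomposition of M\"uller and Seeger \cite{MSe} and reduce each piece to a restriction estimate for quasimodes on a hypersurface, of the kind proved in \cite{Tat,BGT,Tacy}.

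Section 2 fixes notation and states the main theorem. Section 3 decomposes $S^\alpha$ and estimates the kernels which occur. Section 4 treats $p\ge1$, and Section 5 treats the points $(1,1,\frac12)$ and $(1,2,\frac23)$. The necessary conditions are proved in Section 6. The Appendix completes the proof by interpolation.

\section{Preliminaries}

We refer to \cite{Thang} for the basic facts. The group $\Hn$ is $\Cn\times\R$ with the law $(z,t)(w,u)=(z+w,t+u+\frac12\operatorname{Im}\sum z_j\overline{w_j})$. It carries the dilations $\delta_r(z,t)=(rz,r^2t)$, the norm $|(z,t)|=(|z|^4/16+t^2)^{1/4}$ with balls $B(x,r)$, and the convolution $f*g(x)=\int f(y)g(y^{-1}x)\,dy$. The Dirac mass at $y$ is $\dirac_y$. The sublaplacian is
\[
\cL=-\sum_{j=1}^n(X_j^2+Y_j^2),\qquad X_j=\partial_{x_j}+\tfrac12y_j\partial_t,\quad Y_j=\partial_{y_j}-\tfrac12x_j\partial_t .
\]
We write $X^I$ for a product of $|I|$ of these fields. The horizontal gradient $\nabla$ of a real function is regarded as a vector in $\Cn=\R^{2n}$, so that $\nabla t=-iz/2$. A dot denotes the real inner product. We put
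\[
\gamma(q)=\frac12-\frac1q,\qquad \|f\|_{q,r}=\big\|\,\|f(z,t)\|_{L^r(dt)}\big\|_{L^q(dz)} .
\]
These mixed norms are invariant under left translations.

Let $f^\lambda(z)=\int e^{i\lambda t}f(z,t)\,dt$, and define $\chi(D)$ by $(\chi(D)f)^\lambda=\chi(\lambda)f^\lambda$. Put $[k]=2k+n$, $\mu_k=[k]|\lambda|$, and $\varphi_k^\lambda(z)=L_k^{n-1}(|\lambda||z|^2/2)e^{-|\lambda||z|^2/4}$. The $\lambda$-twisted convolutions $\Pi_k^\lambda$ with $(2\pi)^{-n}|\lambda|^n\varphi_k^\lambda$ are mutually orthogonal projections on $L^2(\Cn)$, and
\[
(F(\cL)f)^\lambda=\sum_{k\ge0}F(\mu_k)\Pi_k^\lambda f^\lambda .
\]
Equivalently $F(\cL)f=\int_0^\infty F(\mu)f*E_\mu\,d\mu$, where
\[
E_\mu(z,t)=2(2\pi)^{-n-1}\mu^n\sum_{k\ge0}[k]^{-n-1}\cos(\mu t/[k])\,\varphi_k^{\mu/[k]}(z).
\]
We have $|E_\mu|\le C\mu^n$ and $E_\mu=\mu^nE_1\circ\delta_{\sqrt\mu}$. For $\operatorname{Re}\zeta>0$ the kernel $K_\zeta$ of $e^{-\zeta\cL}$ satisfies
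\begin{equation}\label{heat}
K_\zeta^\lambda(z)=(2\pi)^{-n}\sum_{k}e^{-\zeta\mu_k}|\lambda|^n\varphi_k^\lambda(z)=\Big(\frac{\lambda}{4\pi\sinh\zeta\lambda}\Big)^ne^{-\frac14\lambda\coth(\zeta\lambda)|z|^2}.
\end{equation}

We shall use three known theorems. By Hulanicki \cite{Hul}, $F(\cL)$ has a Schwartz kernel if $F\in\mathcal S(\R)$. By M\"uller and Stein \cite{MSt}, $e^{i\sqrt\cL}(1+\cL)^{-\beta/2}$ is bounded on $L^1(\Hn)$ for $\beta>n$. By Koch and Ricci \cite{KR} and scaling,
\begin{equation}\label{KR}
\|\Pi_k^\lambda F\|_{L^q(\Cn)}^2\le C|\lambda|\,\mu_k^{2n\gamma(q)-1}\|F\|_2^2\qquad\text{if }\tfrac1d\le\gamma(q)\le\tfrac12 .
\end{equation}

By symmetry it is enough to consider $p_1\le p_2$. The regions are numbered as in \cite{LW}.

\begin{main}
Let $n\ge1$, $d=2n+1$, $1\le p_1\le p_2\le\infty$ and $1/p=1/p_1+1/p_2$. Then $S^\alpha$ is bounded from $L^{p_1}(\Hn)\times L^{p_2}(\Hn)$ to $L^p(\Hn)$ in each of the following cases.
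\begin{enumerate}
\item (regions I and II) $p_1\ge2$ and
\[
\alpha>\max\Big\{d-1-\frac dp,\ \ \frac{d-1}2-\frac d{p_2},\ \ \frac d2\Big(1-\frac1p\Big)\Big\}.
\]
\item (region III) $p_1\le2$, $p\ge1$ and
\[
\alpha>d\Big(\frac12-\frac1{p_2}\Big)-\frac12\min\Big\{1,\frac{1-1/p}{\kappa}\Big\},\qquad\text{where }\kappa=\frac1d+\frac{2/p_1-1}{d(d-1)} .
\]
\item (region IV) $p_1\le2\le p_2$, $p\le1$ and $\alpha>d(\frac1{p_1}-\frac12)-\frac12(\frac1p-1)$.
\item (region V) $p_2\le2$ and $\alpha>(d-\frac12)(\frac1p-1)$.
\end{enumerate}
Conversely, if $S^\alpha$ is bounded from $L^{p_1}\times L^{p_2}$ to $L^p$, then
\begin{equation}\label{nec}
\alpha\ge\max\Big\{d-1-\frac dp,\ \ \frac{d-1}2-\frac d{p_2},\ \ d\Big(\frac1p-1\Big)-\frac12,\ \ d\Big(\frac1{p_1}-\frac12\Big)-\frac13\Big\},
\end{equation}
and if $p_2=2$, then also $\alpha\ge d(\frac1{p_1}-\frac12)-\frac14$.
\end{main}

Since $\kappa\le\frac1{d-1}\le\frac2d$, comparing the two halves gives the following.

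\begin{corollary}\label{cor}
We have $\alpha(1,1)=d-\frac12$ and $\alpha(1,2)=\frac d2-\frac14$. For $p_1\le p_2$,
\[
\alpha(p_1,p_2)=\max\Big\{d-1-\frac dp,\ \frac{d-1}2-\frac d{p_2}\Big\}
\]
under any one of these conditions: \emph{(a)} $p\ge\frac d{d-2}$; \emph{(b)} $p_1\ge2$ and $\frac1{p_1}-\frac1{p_2}\ge\frac1d$; \emph{(c)} $p_1\le2$ and $1-\frac1p\ge\kappa$. For all $p_1,p_2$, the threshold in the Main Theorem exceeds $\alpha(p_1,p_2)$ by at most $\frac12$.
\end{corollary}

\section{Pointwise estimates for the kernels}

Fix an even real $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. Since $|\lambda|\le\mu_k$, applying $\chi(D)$ to $f$ and $g$ does not change $S^\alpha(f,g)$. Put $U_s=e^{-(1+is)\cL}\chi(D)$. We insert the identity
\[
(1-\mu)_+^\alpha=\frac{\Gamma(\alpha+1)}{2\pi}\int_\R e^{(1+is)(1-\mu)}(1+is)^{-\alpha-1}ds
\]
and decompose dyadically in $s$. This gives $S^\alpha=\sum_{R=1,2,4,\dots}R^{-\alpha}T_R$, where
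\begin{equation}\label{TR}
T_R(f,g)=\frac1R\int b(s/R)\,e^{is}\,U_sf\,U_sg\,ds .
\end{equation}
The functions $b=b_R$ are bounded in $C^\infty$ and supported in $[-2,2]$, and for $R\ge2$ they vanish on $[-\frac12,\frac12]$. For bounded $R$ the kernels of $U_s$ have a common integrable majorant, so only large $R$ matter. By complex conjugation we may assume $\supp b\subset[\frac12,2]$.

Let $\ep>0$ be arbitrarily small. We write $a\lesssim a'$ for $a\le Ca'$, and $a\lea a'$ for $a\le C_\ep R^{C\ep}a'$. If $\|T_R\|_{L^{p_1}\times L^{p_2}\to L^p}\lea R^{\alpha_0}$, then $S^\alpha$ is bounded for all $\alpha>\alpha_0$.

For dyadic $1\le M<R$ put $\chi_M(\lambda)=\chi(M\lambda)-\chi(2M\lambda)$, and put $\chi_R(\lambda)=\chi(R\lambda)$. Let $U_s^M=e^{-(1+is)\cL}\chi_M(D)$, with kernel $k_s^M$. Then $T_R$ is the sum of $\lea1$ operators $T^{M,N}$, obtained by using $U_s^Mf$ and $U_s^Ng$ in \eqref{TR}. Clearly
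\begin{equation}\label{CS}
|T^{M,N}(f,g)|\lesssim G_Mf\cdot G_Ng,\qquad G_Mf=\Big(\frac1R\int_{R/2}^{2R}|U_s^Mf|^2ds\Big)^{1/2},\qquad\|G_Mf\|_2\lesssim\|f\|_2 .
\end{equation}

\begin{lemma}\label{kernel}
Let $|s|\le2R$ and $0<|\lambda|\le2$. Then $\|K_{1+is}^\lambda\|_{L^2(\Cn)}\lesssim1$, so that $\|k_s^M\|_2\lesssim M^{-1/2}$. Moreover, for every $A$,
\begin{gather}
|k_s^M(z,t)|\le C_A\Big(1+\frac{|z|}M+\frac{|t|}{MR}\Big)^{-A},\label{decay}\\
\sum_ke^{-\mu_k}|\lambda|^{2n}|\varphi_k^\lambda(z)|^2\lesssim|\lambda|(1+|z|)^{1-2n}.\label{lag}
\end{gather}
\end{lemma}

\begin{proof}
Let $\zeta=1+is$ and $v=|\lambda/\sinh\zeta\lambda|$. We have $|\sinh\zeta\lambda|^2=\sinh^2\lambda+\sin^2s\lambda$ and $\operatorname{Re}\coth\zeta\lambda=\sinh\lambda\cosh\lambda/|\sinh\zeta\lambda|^2$. Hence \eqref{heat} gives $|K_\zeta^\lambda(z)|\le v^ne^{-v^2|z|^2/4}$, and the $L^2$ bounds follow.

On $\supp\chi_M$ we have $M^{-1}\lesssim v\le1$, and for $j\ge1$
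\[
|\partial_\lambda^j(\lambda/\sinh\zeta\lambda)|\lesssim v(MR)^j,\qquad|\partial_\lambda^j(\lambda\coth\zeta\lambda)|\lesssim v^2(MR)^j .
\]
Indeed, if $|\zeta\lambda|\le1$, both derivatives are $O(|\zeta|^{j-1})$ and $|\zeta|\sim v^{-1}\lesssim M$. If $|\zeta\lambda|\ge1$, we use $|\sinh\zeta\lambda|\ge|\lambda|\gtrsim M^{-1}$. Thus $|\partial_\lambda^j(\chi_MK_\zeta^\lambda)|\lesssim(MR)^je^{-c|z|^2/M^2}$, and integration by parts gives \eqref{decay}.

By \eqref{heat} and Parseval's formula, the left side of \eqref{lag} is a constant times the mean value in $s$ of $|K_{1/2+is}^\lambda(z)|^2$. The same Gaussian bound holds here, up to constants, with $v^{-1}\sim1+|\sin s\lambda|/|\lambda|$. So this mean value is at most $C|\lambda|\int_1^\infty u^{-2n}e^{-c|z|^2/u^2}du$, which proves \eqref{lag}.
\end{proof}

We use \eqref{decay} to localize. Let $B=\{|z|\le Y,\ |t|\le Y'\}$ with $Y^2\le Y'$, and let $B^*=\delta_{R^\ep}B$. The sets $x\,\delta_rB$ are the balls of a left invariant metric and have measure $r^Q|B|$. So $\Hn$ can be partitioned into \emph{$B$-tiles} $V$, each lying between two concentric such balls of radii $\frac13$ and $1$. The sets $V^*=VB^*$ have overlap $\lea1$. Put
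\[
B_M=\{|z|\le M,\ |t|\le MR\},\qquad|B_M|\sim M^dR .
\]
Outside $B_M^*$ the kernel $k_s^M$ is $O(R^{-A}(1+|x|)^{-A})$ for every $A$. Such kernels contribute $O(R^{-A})$ to all the estimates below. We call them negligible and omit them. With this convention the values of $U_s^Mf$ on a set $\Omega$ depend only on the values of $f$ on $\Omega B_M^*$. In particular, by H\"older's inequality over $B_R$-tiles, it suffices to estimate $T_R(f,g)$ when $f$ and $g$ are supported in $B(0,CR^{1+\ep})$. We call such functions \emph{local}.

\section{Boundedness of $S^\alpha$ for $p\ge1$}

The first lemma is \cite[Lemma 2.1]{JLR} when $Z\ge|\lambda|^{-1/2}$. We need all radii.

\begin{lemma}\label{ball}
For all $Z>0$, $\int_{|z|\le Z}|\Pi_k^\lambda F|^2dz\lesssim Z|\lambda|\mu_k^{-1/2}\|F\|_2^2$.
\end{lemma}

\begin{proof}
By scaling let $|\lambda|=1$. Decompose $\Pi_k^\lambda F$ according to its homogeneity under $z\mapsto e^{i\vartheta}z$. The components are orthogonal on every ball centred at $0$, so we may treat one of them. By the properties of the special Hermite functions \cite{Thang}, it is an eigenfunction of $-\Delta+|z|^2/4$ with eigenvalue at least $k+n$. It is therefore a combination of products $h_{j_1}\otimes\dots\otimes h_{j_{2n}}$ of normalized Hermite functions, with $\sum j_i$ fixed and at least $k$. Split it into $2n$ orthogonal parts so that $j_i\ge k/2n$ in the $i$-th part. In that part, integrate over all variables except the $i$-th. The cross terms vanish, because the other indices determine $j_i$. It remains to use $\int_{-Z}^Zh_j^2\lesssim Z(1+j)^{-1/2}$, which follows from the classical bound $|h_j(u)|\lesssim(1+j)^{-1/4}$ for $|u|\le c(1+j)^{1/2}$.
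\end{proof}

\begin{lemma}\label{square}
\emph{(i)} Let $2\le q,r\le\infty$ and $\sigma=\min\{\frac12,\frac d2\gamma(q),d\gamma(r)\}$. For local $f$,
\[
\|G_Mf\|_{q,r}\lea R^{d\gamma(r)-\sigma}\|f\|_r .
\]
\emph{(ii)} Let $M\le P\le R$ and $1\le Z\lea P$. If $|f|\le1$ and $f$ is supported where $|z|\lea P$, $|t|\lea PR$, then
\[
\int_{|z|\le Z}\int_\R(G_Mf)^2\,dt\,dz\lea ZP^{2n}R .
\]
\end{lemma}

\begin{proof}
Write $e^{-\mu}=\sum_Hw_H(\mu)$ over dyadic $1\le H\le M$, where $w_H(\mu)=e^{-H\mu}-e^{-2H\mu}$ for $H<M$ and $w_M(\mu)=e^{-M\mu}$. It suffices to treat the square function $G$ formed with $w_H(\cL)e^{-is\cL}\chi_M(D)$ for one $H$. By \eqref{decay} and a dilation, the kernel of this operator is negligible outside $B^*$, where
\[
B=\{|z|\le MH^{-1/2},\ |t|\le MR/H\},\qquad|B|\sim H^{-n-1}M^dR .
\]
Fix $0\le\phi\in C_c^\infty(-\frac14,\frac14)$, not identically zero, and put $f_\nu=\phi(R(\nu-\cL))f$. Since $|\widehat\phi|\gtrsim1$ on $[-2,2]$, Plancherel's theorem gives
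\begin{equation}\label{planch}
(Gf)^2\lesssim R\int|w_H(\cL)\chi_M(D)f_\nu|^2d\nu,\qquad R\int\|f_\nu\|_2^2\,d\nu\sim\|f\|_2^2 .
\end{equation}
For $\lambda\in\supp\chi_M$ and fixed $\beta>-1$ we have
\begin{equation}\label{sum}
\sum_{k:\,|\mu_k-\nu|\le1/(4R)}|\lambda|\,\mu_k^\beta\,w_H(\mu_k)^2\lesssim M^{-1}H^{-\beta}.
\end{equation}
If $H<M$, this holds because $\mu^\beta w_H(\mu)^2\lesssim H^{-\beta}$ and there are $O(1+(R|\lambda|)^{-1})$ terms. If $H=M$, the sum over all $k$ is at most $C\int_0^\infty\mu^\beta e^{-2M\mu}d\mu$.

(i) Suppose first that $\gamma(q)\ge1/d$. By \eqref{KR}, the Cauchy-Schwarz inequality and \eqref{sum} with $\beta=2n\gamma(q)-1\ge-1/d$,
\[
\|(w_H(\cL)\chi_M(D)f_\nu)^\lambda\|_q\lesssim(H^{1/d}/M)^{1/2}\|f_\nu^\lambda\|_2 .
\]
Interpolating with $q=2$, we get this bound for every $q\ge2$ with the exponent $\frac12$ replaced by $\sigma$. For fixed $\nu$ the left side vanishes outside a set of $\lambda$ of measure $O(1/R)$. This is clear if $M=R$. If $M<R$, then $\mu_k\ge1/R$, so only $[k]\sim\nu M$ occur, and each such $k$ allows a set of measure $O(1/(R[k]))$. We apply the Hausdorff-Young inequality in $t$, H\"older's inequality in $\lambda$, Minkowski's inequality and \eqref{planch}, and obtain
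\[
\|Gf\|_{q,r}\lesssim(H^{1/d}/M)^\sigma R^{-\gamma(r)}\|f\|_2 .
\]
Consequently, for each $B$-tile $V$,
\[
\|1_VGf\|_{q,r}\lea M^{d\gamma(r)-\sigma}H^{\sigma/d-(n+1)\gamma(r)}\|f\|_{L^r(V^*)} .
\]
By Minkowski's inequality, $\|Gf\|_{q,r}$ is at most the $\ell^{\min(q,r)}$ norm in $V$ of the left side. If $q\ge r$ we are done, since $\sigma\le d\gamma(r)$. If $q<r$, we note that $\lea(R/M)^dH^{n+1}$ tiles occur. H\"older's inequality then gives the constant
\[
R^{d(\gamma(r)-\gamma(q))}M^{d\gamma(q)-\sigma}H^{\sigma/d-(n+1)\gamma(q)}\le R^{d\gamma(r)-\sigma}.
\]

(ii) Put $Y=MH^{-1/2}$. By Lemma \ref{ball}, \eqref{sum} with $\beta=-\frac12$ and \eqref{planch}, the integral of $(Gf)^2$ over $|z|\le Z$ is at most $C\min(1,Z/Y)\|f\|_2^2$. Only the part of $f$ with $|z|\lea Z+Y$ matters. So the integral is $\lea\min(1,Z/Y)(Z+Y)^{2n}PR\lea ZP^{2n}R$.
\end{proof}

\begin{theorem}\label{th1}
If $2\le p_1\le p_2$, then $\|T_R\|_{L^{p_1}\times L^{p_2}\to L^p}\lea R^{\alpha_0}$, where $\alpha_0$ is the threshold in part \emph{(1)} of the Main Theorem.
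\end{theorem}

\begin{proof}
Let $f,g$ be local and $a_i=\gamma(p_i)$, so that $a_1+a_2=1-1/p$. By \eqref{CS},
\[
\|T^{M,N}(f,g)\|_p\lesssim\|G_Mf\|_{q_1,p_1}\|G_Ng\|_{q_2,p_2}\qquad\text{if }\gamma(q_1)+\gamma(q_2)=a_1+a_2 .
\]
If $a_1\ge1/d$ or $a_2\le1/d$, take $q_i=p_i$. Lemma \ref{square}(i) gives the exponent $d(a_1+a_2)-1$ in the first case and $\frac d2(a_1+a_2)$ in the second. If $a_1<1/d<a_2$, take $\gamma(q_2)=1/d$ and $\gamma(q_1)=a_1+a_2-1/d\in[0,\frac12]$. The exponent is then
\[
da_2-\tfrac12+da_1-\min\big\{\tfrac12,\ \tfrac d2(a_1+a_2)-\tfrac12,\ da_1\big\}=\alpha_0 .\qedhere
\]
\end{proof}

For $p_1<2$ we use, in addition to \eqref{CS}, orthogonality in the central variable.

\begin{lemma}\label{Lone}
For $1\le q\le2$, $\|T_R(f,g)\|_{q,1}\lea R^{\frac d2-\min\{\frac12,\frac n{q'}\}}\|f\|_1\|g\|_\infty$.
\end{lemma}

\begin{proof}
By Minkowski's inequality and translation invariance it suffices to estimate $F=T^{M,N}(\dirac_0,g)$ with $|g|\le1$. Put $P=\max(M,N)$. We may restrict $F$ to $B_M^*$ and $g$ to $B_M^*B_N^*$. By Lemmas \ref{kernel} and \ref{square}(ii),
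\[
\|F\|_1\lea M^{-1/2}(MP^{2n}R)^{1/2}\le R^{d/2}.
\]
By log-convexity of the norms, it remains to prove $\|F\|_{q,1}\lea R^n$ when $1/q'\ge1/2n$.

Fix $z$ and put $v(\lambda',\mu)=R^{-1}\int b(s/R)e^{is(1-\mu)}(U_s^Ng)^{\lambda'}(z)\,ds$. By Plancherel's theorem, $\iint|v|^2d\lambda'd\mu\lesssim R^{-1}\|G_Ng(z,\cdot)\|_2^2$. By \eqref{heat},
\[
F^{\lambda''}(z)=c\int\chi_M(\lambda)\sum_ke^{-\mu_k}|\lambda|^n\varphi_k^\lambda(z)\,v(\lambda''-\lambda,\mu_k)\,d\lambda,\qquad\mu_k=[k]|\lambda| .
\]
The integral runs over a set of measure $O(1/P)$. We apply the Cauchy-Schwarz inequality in $k$ and $\lambda$, use \eqref{lag}, and integrate in $\lambda''$:
\[
\|F(z,\cdot)\|_2^2\lesssim\frac{(1+|z|)^{1-2n}}P\int\!\!\int_{|\lambda|\le2/M}|\lambda|\sum_k|v(\lambda',[k]|\lambda|)|^2\,d\lambda\,d\lambda' .
\]
Substitute $\mu=[k]|\lambda|$ and note that $\sum_{[k]\ge\mu M/2}\mu[k]^{-2}\lesssim M^{-1}$. It follows that
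\[
\|F(z,\cdot)\|_2\lesssim(PMR)^{-1/2}(1+|z|)^{\frac12-n}\|G_Ng(z,\cdot)\|_2 .
\]
On $B_M^*$ we have $|t|\lea MR$. By H\"older's inequality and Lemma \ref{square}(ii), each of the $\lea1$ dyadic regions $1+|z|\sim Z$ contributes to $\|F\|_{q,1}$ an amount
\[
\lea Z^{2n(\frac1q-\frac12)}P^{-\frac12}Z^{\frac12-n}(ZP^{2n}R)^{\frac12}=Z^{1-\frac{2n}{q'}}P^{n-\frac12}R^{\frac12}\le R^n .\qedhere
\]
\end{proof}

\begin{theorem}\label{th2}
If $p_1\le2$ and $p\ge1$, then $\|T_R\|_{L^{p_1}\times L^{p_2}\to L^p}\lea R^{d\gamma(p_2)-u/2}$, where $u=\min\{1,1/(\kappa p')\}$.
\end{theorem}

\begin{proof}
The case $p_1=1$ is Lemma \ref{Lone} with $q=1$. Otherwise let $\vartheta=2/p_1-1\in[0,1)$, so that $\kappa=\frac{1-\vartheta}d+\frac\vartheta{2n}$. Define $r\in[2,\infty]$ by $1/p_2=(1-\vartheta)/r$. Then $(1-\vartheta)\gamma(r)=1/p'\ge u\kappa$, whence $d\gamma(r)\ge u$. Since $u\kappa\le1/p'\le\frac12$, there are $q_0,q_1\in[1,2]$ with
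\[
\frac1{q_0'}\ge\frac ud,\qquad\frac1{q_1'}\ge\frac u{2n},\qquad\frac{1-\vartheta}{q_0}+\frac\vartheta{q_1}=\frac1p .
\]
Let $g$ be local and $1/r_0=1/2+1/r$. By \eqref{CS} and Lemma \ref{square}(i) with $\gamma(q)=1/q_0'$, and by Lemma \ref{Lone},
\[
\|T_R(f,g)\|_{q_0,r_0}\lea R^{d\gamma(r)-\frac u2}\|f\|_2\|g\|_r,\qquad\|T_R(f,g)\|_{q_1,1}\lea R^{\frac d2-\frac u2}\|f\|_1\|g\|_\infty .
\]
As $(1-\vartheta)/r_0+\vartheta=1/p$ and $(1-\vartheta)\gamma(r)+\vartheta/2=\gamma(p_2)$, bilinear complex interpolation of mixed norm spaces \cite{BP} gives the theorem.
\end{proof}

\section{Boundedness of $S^\alpha$ for particular points}

\subsection{The point $(1,1,\frac12)$}

\begin{theorem}\label{th3}
$\|T_R\|_{L^1\times L^1\to L^{1/2}}\lea R^{d-1/2}$.
\end{theorem}

\begin{proof}
Fourier inversion on $\R^2$, applied to the Schwartz function $R^{-1}\int b(s/R)e^{is(1-|\xi|^2)}ds$, gives
\[
T_R(f,g)=\int_{\R^2}a(r)\,(e^{ir_1\sqrt\cL}U_0f)(e^{ir_2\sqrt\cL}U_0g)\,dr,\qquad a(r)=\frac1R\int b(s/R)\,\frac{e^{is+i|r|^2/4s}}{4\pi is}\,ds .
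\]
The phase is stationary only if $|r|\sim R$, and then its second derivative has size $1/R$. So $|a(r)|\le C_AR^{-3/2}(1+|r|/R)^{-2A}$. Thus $|T_R(f,g)|\lesssim R^{-3/2}\mathcal Af\cdot\mathcal Ag$, where
\[
\mathcal Af=\int_\R(1+|r|/R)^{-A}\,|e^{ir\sqrt\cL}U_0f|\,dr .
\]
Let $\beta=n+\ep$. By the theorem of M\"uller and Stein and scaling, $e^{ir\sqrt\cL}(1+r^2\cL)^{-\beta/2}$ is bounded on $L^1$ uniformly in $r$. The operator $(1+r^2\cL)^{\beta/2}e^{-\cL}$ has norm $O((1+|r|)^\beta)$ on $L^1$: this is clear for even integers $\beta$, and follows in general from the moment inequality for fractional powers. Hence $\|\mathcal Af\|_1\lea R^{n+1}\|f\|_1$. H\"older's inequality gives the bound $R^{2n+1/2}=R^{d-1/2}$.
\end{proof}

\subsection{The point $(1,2,\frac23)$}

Let $\mathcal H=\cL-\partial_r^2$ on $\Hn\times\R$. We need a version for $\mathcal H$ of the restriction estimate with loss $\frac14$ in \cite{Tat,BGT,Tacy}. As $\mathcal H$ is not elliptic, we give the proof, which follows the semiclassical argument of \cite{Tacy}. Below $C_0$ is a large constant depending only on $n$.

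\begin{lemma}\label{trace}
Let $\ell\ge1$, and let $W(x,r)$ be smooth with $W^\lambda=0$ for $|\lambda|>2/\ell$. Let $B(x_i,\ell)$ be balls with overlap at most $L$. Let $\rho_i$ be real functions on them with $|\nabla\rho_i|\le1$ and $|X^I\rho_i|\le C_I\ell^{1-|I|}$ for $|I|\ge1$. If $\mathcal I\subset\R$ contains the $C_0\ell$-neighbourhood of every $\rho_i(x_i)$, then
\[
\sum_i\int_{B(x_i,\ell/2)}|W(x,\rho_i(x))|^2dx\lesssim L\ell^{-1/2}\int_{\mathcal I}\Big(\|W(\cdot,r)\|_2^2+\ell^2\|(\mathcal H-1)W(\cdot,r)\|_2^2\Big)dr .
\]
\end{lemma}

\begin{proof}
The weights $(1+|x_i^{-1}x|/\ell)^{-Q-1}$ add up to $O(L)$. So it suffices to treat one ball, with this weight inserted on the right. Translate so that $x_i=0$ and $\rho_i(0)=0$, and rescale by $(x,r)\mapsto(\delta_\ell x,\ell r)$. Put $h=1/\ell$ and $\cP=h^2\mathcal H-1$. Now $\rho=\rho_i$ is bounded in $C^\infty(B(0,1))$ and $W^\lambda=0$ for $h|\lambda|>2$. Let $\cE=\|W\|+h^{-1}\|\cP W\|$, with weighted $L^2$ norms over $|r|\le C_0$. We must show that the trace of $W$ on the graph of $\rho$ over $B(0,\frac12)$ has norm $O(h^{-1/4}\cE)$.

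Let $w$ be $W$ times a smooth cutoff equal to $1$ near that graph. Caccioppoli's inequality controls $h\nabla W$ and $h\partial_rW$ locally, so
\[
\|w\|_2+\|h\partial_rw\|_2+h^{-1}\|\cP w\|_2\lesssim\cE .
\]
The part of $w$ with $h|\lambda|\ge8$ has norm $O(h\cE)$, and on $\supp w$ the symbol of $\cP$ is elliptic where $|\xi_t|\le20$ and $|\xi|$ is large. Hence $\|w-\mathcal Bw\|_2\lesssim h\cE$ for a semiclassical pseudodifferential operator $\mathcal B$ with compactly supported symbol. Extend $\rho$ from a neighbourhood of $\supp w$ to a function in $C_c^\infty$, and replace $r$ by $r-\rho(x)$. This preserves these properties and turns the graph into $\{r=0\}$. Let $\tr$ denote restriction to $r=0$. Since $\|\tr F\|_2^2\le2\|F\|_2\|\partial_rF\|_2$, we have $\|\tr(w-\mathcal Bw)\|_2\lesssim\cE$.

For a small constant $\sigma_0$,
\[
w=\frac1{\sigma_0}\int_0^{\sigma_0}e^{-i\sigma\cP/h}\Big(w+\frac ih(\sigma_0-\sigma)\cP w\Big)d\sigma .
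\]
By the $TT^*$ argument, the bound $\|\tr\mathcal Bw\|_2\lesssim h^{-1/4}\cE$ therefore follows from
\begin{equation}\label{disp}
\|\tr\mathcal Be^{-i\sigma\cP/h}\mathcal B^*{\tr}^*\|_{2\to2}\lesssim(h|\sigma|)^{-1/2},\qquad|\sigma|\le\sigma_0 .
\end{equation}
By the WKB construction \cite[Chapter 10]{Zw}, up to a smoothing error of size $O(h^\infty)$ the kernel of $\mathcal Be^{-i\sigma\cP/h}\mathcal B^*$ on $\R^{d+1}$ is
\[
h^{-d-1}\int e^{i((y-y')\cdot\xi-\sigma q(\sigma,y,\xi))/h}\,a(\sigma,y,\xi;h)\,d\xi .
\]
Here $a$ is bounded in $C_c^\infty$, $q$ is smooth, and $q(0,\cdot)$ is the principal symbol of $\cP$. This symbol is $\xi_r^2-1$ plus a sum of squares of linear forms in $\xi$. So $\partial_{\xi_r}^2q\ge1$ on any fixed compact set if $\sigma_0$ is small. Set $r=r'=0$. If $|\sigma|\ge h$, stationary phase in $\xi_r$ yields $h^{-1}(h/|\sigma|)^{1/2}$ times an operator of the same form on $\R^d$. Its phase is a small perturbation of $(x-x')\cdot\xi$, so it is bounded on $L^2$. If $|\sigma|\le h$, we absorb $e^{-i\sigma q/h}$ into $a$ and get the bound $h^{-1}$. This proves \eqref{disp}.
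\end{proof}

\begin{theorem}\label{th4}
$\|T_R\|_{L^1\times L^2\to L^{2/3}}\lea R^{n+1/4}=R^{d/2-1/4}$.
\end{theorem}

\begin{proof}
Fix $M$ and $N$, and put $m=R/M$. For a family of kernels $k=(k_s)$ let
\[
T[k](f,g)=\frac1R\int b(s/R)e^{is}(f*k_s)\,U_s^Ng\,ds,\qquad\|k\|_*=\int_{\Hn}\Big(\frac1R\int_{R/2}^{2R}|k_s(x)|^2ds\Big)^{1/2}dx .
\]
As in \eqref{CS}, $\|T[k]\|_{L^1\times L^2\to L^{2/3}}\lesssim\|k\|_*$. So we may restrict $k^M$ to $B_M^*$, and then discard any part with $\|k\|_*\lea R^n$. By Lemma \ref{kernel}, $\|k^M\|_*\lea M^nR^{1/2}$. We may therefore assume $M\ge R^{1/2}$.

\emph{Step 1: decomposition of the kernel.} Put $\tau=s\lambda$, $\Theta(\tau)=\tau\cot\tau$ and
\[
\Phi(x,\tau)=\tfrac14|z|^2\Theta(\tau)-\tau t .
\]
Formula \eqref{heat} can be rewritten as
\[
e^{-i\lambda t}K_{1+is}^\lambda(z)=e^{i\Phi(x,\tau)/s}\Big(\frac\lambda{4\pi i\sin(\tau-i\lambda)}\Big)^n\exp\Big(-\frac{\lambda\sinh\lambda\,|z|^2}{4\sin\tau\,\sin(\tau-i\lambda)}\Big).
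\]
On $\supp\chi_M$ we have $1+|\tau|\sim m$. Let $\mathcal Z_1=\pi\mathbb Z\setminus\{0\}$, and let $\mathcal Z_2$ be the zero set of $\Theta''=2(\tau\cos\tau-\sin\tau)/\sin^3\tau$. These sets are uniformly separated, and $\Theta''(0)=-\frac23$. The condition $\dist(\tau,\mathcal Z_1\cup\mathcal Z_2)\lesssim1/M$ confines $\lambda$ to a set of measure $O(M^{-2})$. By Lemma \ref{kernel} the corresponding part of $k^M$ has $\|k\|_*\lea|B_M|^{1/2}M^{-1}\lesssim R^n$, and we discard it.

On the remaining set we use a smooth Whitney partition of unity in $\tau$. It is subordinate to $\lea m$ intervals $J$, of lengths $\omega\sim\eta\nu$, where
\[
\eta=\min\{1,\dist(J,\mathcal Z_1)\},\qquad\nu=\min\{1,\dist(J,\mathcal Z_2)\}.
\]
We take the intervals so short that on the concentric triple $3J$
\begin{equation}\label{Theta}
|\tau/\sin\tau|\sim m/\eta,\qquad|\Theta''|\sim m\nu\eta^{-3},\qquad|\Theta^{(j)}|\lesssim m\eta^{-1-j}\quad(j\ge0).
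\end{equation}
Since $\eta\gtrsim1/M$, the part of $k_s^M$ belonging to $J$ is $\int_Je^{i\Phi(x,\tau)/s}A(z,\tau,s)\,d\tau$, where
\[
|(\omega\partial_\tau)^i(s\partial_s)^jA|\lesssim R^{-1}(M\eta)^{-n}e^{-c|z|^2/(M\eta)^2}.
\]
It is negligible unless $|z|\le R^\ep M\eta$. Put $\Lambda=|z|^2\nu^3/(M\eta)$. By \eqref{Theta}, $|(\omega\partial_\tau)^2\Phi/s|\sim\Lambda$, and $|(\omega\partial_\tau)^j\Phi/s|\lesssim\Lambda$ for $j\ge2$.

Consider first the region $\Lambda\le R^{2\ep}$, and fix $\tau_J\in J$. Integration by parts shows that the integral is negligible unless $|t-\frac14|z|^2\Theta'(\tau_J)|\le R^{1+3\ep}/\omega$. It is always $O(\omega R^{-1}(M\eta)^{-n})$. So this part has $\|k\|_*\lea(M\eta)^n$. The sum over $J$ is $\lea mM^n\le R^n$, and we discard it.

We split the rest into $\lea1$ dyadic regions $|z|\sim Z$ and write $\theta=Z/(M\eta)$. Thus $\theta\lesssim R^\ep$ and $\Lambda\sim\theta Z\nu^3\gtrsim R^{2\ep}$. The integral is negligible outside
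\[
\Omega=\{|z|\sim Z,\ 4t/|z|^2\in\Theta'(2J)\},\qquad|\Omega|\lesssim Z^{2n}R\Lambda/\omega,\qquad\Omega\subset\delta_{CR^\ep}B_M .
\]
For $x\in\Omega$ the phase has a unique critical point $\tau=\tau(x)\in2J$. The critical value is $\rho(x)^2/4$, where
\begin{equation}\label{rho}
\rho=\Big|\frac{\tau z}{\sin\tau}\Big|,\qquad\nabla\frac{\rho^2}4=\frac{\tau e^{i\tau}}{2\sin\tau}\,z,\qquad\partial_t\frac{\rho^2}4=-\tau .
\end{equation}
In particular $\rho\sim\theta R$. By stationary phase we are left with $\lea m$ kernels of the form
\begin{equation}\label{piece}
k_s(x)=e^{i\rho(x)^2/4s}a(x,s)1_\Omega(x),\qquad|(s\partial_s)^ja|\lesssim a_0:=R^{-1}(M\eta)^{-n}\omega\Lambda^{-1/2}.
\end{equation}
Note that $a_0^2|\Omega|\lesssim\theta^{2n}\omega/R$.

We also need the regularity of $\rho$. Put $\ell=c\nu^2Z$ with $c$ small. Then $\ell\gtrsim\Lambda/\theta\gtrsim R^\ep$, and $C_0\ell$ is much smaller than $\theta R$. Within distance $\ell$ of $\Omega$ we have $|X^I(4t/|z|^2)|\lesssim m\eta^{-2}Z^{-|I|}$. Both components of $\Theta'(3J)\setminus\Theta'(2J)$ have length $\sim m\nu^2\eta^{-2}$. So $\tau(x)\in3J$ is defined on every ball of radius $\ell$ centred in $\Omega$, and by \eqref{Theta} it satisfies $|X^I\tau|\lesssim\ell^{-|I|}$ there for $|I|\ge1$. By \eqref{rho}, $\nabla\rho=\pm e^{i\tau}z/|z|$. Hence $\rho$ satisfies the hypotheses of Lemma \ref{trace} on every ball of radius at most $\ell$ centred in $\Omega$.

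\emph{Step 2: reduction to a trace estimate.} Let $V$ run over the $B_M$-tiles. We claim that for each kernel \eqref{piece} and any points $y_V\in V$,
\begin{equation}\label{key}
\Big(\sum_V\|T[k](\dirac_{y_V},g)\|_1^2\Big)^{1/2}\lea R^{-1/2}M^{-1/4}\|g\|_2 .
\end{equation}
Assume this, and let $T$ be the sum of the $\lea m$ operators $T[k]$. The function $T(f1_V,g)$ is supported in a set of measure $\lea|B_M|$. Therefore
\[
\|T(f,g)\|_{2/3}^{2/3}\lea\sum_V\Big(|B_M|^{1/2}\|f1_V\|_1\sup_{y\in V}\|T(\dirac_y,g)\|_1\Big)^{2/3}.
\]
By H\"older's inequality and \eqref{key}, the norm of $T$ is
\[
\lea|B_M|^{1/2}\,m\,R^{-1/2}M^{-1/4}\sim RM^{n-3/4}\le R^{n+1/4},
\]
as required.

To prove \eqref{key}, expand $a(x,s)$ in a Fourier series in $s/R$. The coefficients are bounded by $a_0$ times a rapidly decreasing sequence, and the estimates below involve only finitely many derivatives of $b$. So we may assume that $a$ does not depend on $s$. Then
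\[
|T[k](\dirac_y,g)(x)|\lesssim a_01_{y\Omega}(x)\,|W(x,\rho(y^{-1}x))|,\qquad W(\cdot,r)=\frac1R\int b(s/R)e^{is+ir^2/4s}U_s^Ng\,ds .
\]
By the Cauchy-Schwarz inequality, and since $\theta^{2n-2}\lea1$, it suffices to prove
\begin{equation}\label{key2}
\sum_V\int_{y_V\Omega}|W(x,\rho(y_V^{-1}x))|^2dx\lea\theta^{-2}\omega^{-1}M^{-1/2}\|g\|_2^2 .
\end{equation}

\emph{Step 3: proof of \eqref{key2}.} The function $u=s^{-1/2}e^{is+ir^2/4s}U_s^Ng$ solves $i\partial_su=(\mathcal H-1)u$. After an integration by parts, $R(\mathcal H-1)W$ has the same form as $W$, with another $b$. The spectral theorem and van der Corput's lemma thus give
\begin{equation}\label{W}
\|W(\cdot,r)\|_2^2+R^2\|(\mathcal H-1)W(\cdot,r)\|_2^2\lesssim\theta^{-2}R^{-1}\|g\|_2^2\qquad(r\sim\theta R).
\end{equation}

Suppose $N\ge\ell$. Cover each $y_V\Omega$ by balls of radius $\ell/2$, centred at a maximal $\ell/2$-separated subset. The doubled balls, for all $V$ together, have overlap $\lea1$. Apply Lemma \ref{trace} with $\mathcal I=\{r\sim\theta R\}$. By \eqref{W}, the left side of \eqref{key2} is
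\[
\lea\ell^{-1/2}\theta^{-1}\|g\|_2^2\sim\theta^{-3/2}\nu^{-1}\eta^{-1/2}M^{-1/2}\|g\|_2^2,
\]
which implies \eqref{key2}.

Suppose $N<\ell$. By localization we may assume that $g$ is supported in one $B_N$-tile $V'$, and integrate only over $V'B_N^*$. As $N\lea M$, this set meets $\lea1$ of the sets $y_V\Omega$. Fix one of them and translate so that $y_V=0$. Two points $x,x'$ of $\Omega\cap V'B_N^*$ satisfy $|z-z'|\lea N$ and $|t-t'|\lea NR$. By \eqref{Theta},
\[
|\Phi(x,\tau)-\Phi(x',\tau)|\lea mZN/\eta+mNR\lea mNR\qquad(\tau\in2J).
\]
According to the sign of $\Theta''$, $\rho^2/4$ is the maximum or the minimum of $\Phi(x,\cdot)$ on $2J$. Hence
\[
|\rho(x)-\rho(x')|\le|\rho(x)^2-\rho(x')^2|^{1/2}\lea R(N/M)^{1/2}.
\]
We apply Lemma \ref{trace} with balls of radius $N$ and an interval $\mathcal I\subset\{r\sim\theta R\}$ of length $\lea R(N/M)^{1/2}$. By \eqref{W} we get the bound
\[
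N^{-1/2}\cdot R(N/M)^{1/2}\cdot\theta^{-2}R^{-1}\|g\|_2^2=\theta^{-2}M^{-1/2}\|g\|_2^2 .
\]
This proves \eqref{key2} and the theorem.
\end{proof}

\section{Necessary conditions}

Let $\mathcal C=\{|t|<c_0|z|^2\}$ with $c_0$ small. For $x\in\mathcal C$ let $\tau(x)$ be the critical point of $\Phi(x,\cdot)$ near $0$, and define $\rho$ by \eqref{rho}. Then $\rho$ is smooth and homogeneous of degree one, and $\rho(x^{-1})=\rho(x)$. In the next lemma we deform the contour as one does for the heat kernel (see \cite{BGG}).

\begin{lemma}\label{asym}
For $x\in\mathcal C$ and $\mu>0$,
\[
E_\mu(\delta_Rx)=R^{-n-1}\operatorname{Re}\big(i^{-n}e^{iR\sqrt\mu\,\rho(x)}a_R(x,\mu)\big),
\]
where $a_R$ converges in $C^\infty_{\rm loc}(\mathcal C\times(0,\infty))$ to a positive function $a_\infty$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Put $w(u)=\frac14|z|^2u\coth u+itu$ and $\mathcal J(w)=w^{-n/2}J_n(2\sqrt w)$. For $\zeta>0$, \eqref{heat} gives $K_\zeta=c\zeta^{-n-1}\int_\R(u/\sinh u)^ne^{-w(u)/\zeta}du$. Now $K_\zeta$ is the Laplace transform of $E_\mu$, and $\zeta^{-n-1}e^{-w/\zeta}$ is that of $\mu^n\mathcal J(\mu w)$. Since $|\mathcal J(w)|\le e^{2|w|^{1/2}}$, we obtain
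\[
E_1(x)=c\int_\R(u/\sinh u)^n\mathcal J(w(u))\,du .
\]
The function $w$ has a nondegenerate critical point at $i\tau(x)$, with value $\rho^2/4$ and positive second derivative. For small $y=t/|z|^2$ there is a contour $u_y(v)=v+O(|y|(1+|v|))$, $v\in\R$, smooth in $(y,v)$, on which
\[
4w(u_y(v))=\rho^2+|z|^2(v\coth v-1).
\]
Near $v=0$ this follows from the holomorphic Morse lemma. Elsewhere it follows from the implicit function theorem, since $(u\coth u)'$ does not vanish on $\R\setminus\{0\}$ and tends exponentially to $\pm1$ as $\operatorname{Re}u\to\pm\infty$. Moving the integral to this contour, and using that $E_1$ is real, we get
\[
E_1(x)=\int_\R A_y(v)\,\mathcal J\big(\tfrac14\rho^2+\tfrac14|z|^2(v\coth v-1)\big)\,dv .
\]
Here $A_y$ is a real Schwartz function, smooth in $y$, and $A_y(0)>0$. The asymptotic expansion of $J_n$, stationary phase at $v=0$ and $E_\mu=\mu^nE_1\circ\delta_{\sqrt\mu}$ give the lemma.
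\end{proof}

From now on we assume that $S^\alpha$ is bounded from $L^{p_1}\times L^{p_2}$ to $L^p$, and let $R\to\infty$. Fix $0\le\psi\in C_c^\infty(0,1)$ with $\psi=1$ on $[\frac14,\frac34]$. The operator $\psi(\cL)$ is bounded on every $L^q$. Below, $c$ is a small constant.

\subsection{The first two conditions in \eqref{nec}}
Take $0\le\phi\in C_c^\infty(\mathcal C)$, not identically zero. Define $g_0(\delta_Ry)=2i^n\phi(y)e^{-iR\rho(y)/\sqrt2}$ and $g=\psi(\cL)g_0$, so that $\|g\|_q\lesssim R^{Q/q}$. Let $x$ lie in the tube $\mathcal T=\{|z|\le c,\ |t|\le cR\}$. Then $R\rho(y^{-1}\delta_{1/R}x)-R\rho(y)$ is $O(c)$ on $\supp\phi$, with all its derivatives in $y$. Write $\nu=R(\frac12-\mu)$. By Lemma \ref{asym} and integration by parts, for any fixed $A$,
\begin{equation}\label{focus}
g*E_\mu(x)=R^{n+1}\big(\widehat\beta(\nu)+(O(c)+o(1))(1+|\nu|)^{-A}\big),
\end{equation}
where $\widehat\beta(\nu)=\int\phi(y)a_\infty(y^{-1},\frac12)e^{-i\nu\rho(y)/\sqrt2}dy$ is the Fourier transform of a nonzero function $0\le\beta\in C_c^\infty(0,\infty)$. We have
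\[
\iint(\nu+\nu')_+^\alpha\,\widehat\beta(\nu)\widehat\beta(\nu')\,d\nu\,d\nu'=2\pi\Gamma(\alpha+1)\int\beta(\sigma)^2(i\sigma)^{-\alpha-1}d\sigma\ne0 .
\]
Hence $|S^\alpha(g,g)|\gtrsim R^{2n-\alpha}$ on $\mathcal T$. So $R^{2n-\alpha+1/p}\lesssim R^{Q/p}$, that is, $\alpha\ge d-1-d/p$.

Next we take a function of the type used in \cite{Mull}:
\[
f(z,t)=\int\psi(\mu)\,\widehat\beta\big(R(\tfrac12-\mu)\big)\,e^{-i\mu t/n}e^{-\mu|z|^2/4n}\,d\mu,\qquad\|f\|_q\lesssim R^{-1+1/q}.
\]
The integrand is an eigenfunction of $\cL$ with eigenvalue $\mu$, and it equals $f*E_\mu$. On $\mathcal T$ it has the form \eqref{focus}, with $e^{-it/2n}$ in place of $R^{n+1}$. Hence $|S^\alpha(f,g)|\gtrsim R^{n-1-\alpha}$ on $\mathcal T$. So $R^{n-1-\alpha+1/p}\lesssim R^{-1+1/p_1+Q/p_2}$, that is, $\alpha\ge n-d/p_2$.

\subsection{The third condition, and the case $p_2=2$}
Let
\[
\mathcal K(x,x')=\iint(1-\mu-\mu')_+^\alpha\,\psi(\mu)\psi(\mu')E_\mu(x)E_{\mu'}(x')\,d\mu\,d\mu' .
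\]
Let $x,x'$ lie in a compact subset of $\mathcal C$, and put $\Psi=(\rho(x)^2+\rho(x')^2)^{1/2}$. We evaluate $\mathcal K(\delta_Rx,\delta_Rx')$ by Lemma \ref{asym}. The integral in $\mu$ is governed by the endpoint $\mu=1-\mu'$ and gives a factor $R^{-\alpha-1}$. There remain integrals in $\mu'$ with uniformly smooth amplitudes and phases $R(\pm\rho(x)\sqrt{1-\mu'}\pm\rho(x')\sqrt{\mu'})$. These are stationary only for equal signs, at the nondegenerate point $\mu'=\rho(x')^2/\Psi^2$. If this point lies in $[\frac14,\frac34]$, then
\begin{equation}\label{K}
\mathcal K(\delta_Rx,\delta_Rx')=R^{-Q-\alpha-3/2}\big(a(x,x')\cos(R\Psi+\vartheta)+o(1)\big),
\end{equation}
with $a$ continuous and positive, and $\vartheta$ constant.

Put $f_R=\chi(cRD)\psi(\cL)\dirac_0$, so that $\|f_R\|_q\lesssim R^{-1+1/q}$. The operator $\chi(cRD)$ is a convolution in $t$ at scale $R$. The function $E_\mu$ is bounded, and on the $\delta_R$-dilate of a fixed compact subset of $\mathcal C$ its phase has $t$-derivative $O(1/R)$. For small $c$, integration by parts therefore gives
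\begin{equation}\label{fR}
f_R*E_\mu=\psi(\mu)\chi(cRD)E_\mu=\psi(\mu)\big(E_\mu+O(R^{-\infty})\big)
\end{equation}
on such a set. So $S^\alpha(f_R,f_R)(x)=\mathcal K(x,x)+O(R^{-\infty})$ there, and by \eqref{K}
\begin{equation}\label{low}
\|S^\alpha(f_R,f_R)\|_p\gtrsim R^{-Q-\alpha-3/2+Q/p}.
\end{equation}
Comparing with $R^{-2+1/p}$ gives $\alpha\ge d(1/p-1)-\frac12$.

For $x=x'$ the stationary point is $\mu'=\frac12$, and the region $|\mu'-\frac12|\ge R^{\ep-1/2}$ contributes $O(R^{-\infty})$. So \eqref{low} remains true if the second argument is replaced by $g=\chi(R^{1/2-\ep}(\cL-\frac12))f_R$. By the Plancherel formula,
\[
\|g\|_2^2\lesssim R^{\ep-1/2}\sum_{k\gtrsim R}k^{-2}\lesssim R^{\ep-3/2}.
\]
If $p_2=2$, comparing \eqref{low} with $R^{-1+1/p_1}R^{\ep/2-3/4}$ and letting $\ep\to0$ gives $\alpha\ge d(1/p_1-\frac12)-\frac14$.

\subsection{The fourth condition}
We may assume $p<\infty$. Consider $\Psi(x,y)=(\rho(x)^2+\rho(y^{-1}x)^2)^{1/2}$ near the point where $x=(z_0,0)$ and $y^{-1}x=((1+i)z_0,0)$, with $|z_0|=1$. There $\rho(y^{-1}x)^2/\Psi^2=\frac23$. Let $G$ be bounded by $1$ and supported near this $y$, and let $g=\psi(\cL)(G\circ\delta_{1/R})$. Then $\|g\|_{p_2}\lesssim R^{Q/p_2}$, and by \eqref{K} and \eqref{fR}
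\begin{equation}\label{osc}
S^\alpha(f_R,g)(\delta_Rx)=R^{-\alpha-3/2}\int\big(a(x,y^{-1}x)\cos(R\Psi(x,y)+\vartheta)+o(1)\big)G(y)\,dy .
\end{equation}

We first show that $\Psi''_{xy}$ degenerates on a hypersurface. Let $\Xi_1=(\xi_1,-\tau_1)$ and $\Xi_2=(\xi_2,-\tau_2)$ be the values of $(\nabla,\partial_t)\rho^2/4$ at $x$ and at $y^{-1}x$. By \eqref{rho}, the map $y\mapsto\Xi_2$ is a local diffeomorphism, and in the left invariant frame
\[
d_x\Psi=\frac{\Xi_1+\Xi_2}{(|\xi_1|^2+|\xi_2|^2)^{1/2}} .
\]
The derivative of this with respect to $\Xi_2$ is a nonzero multiple of
\[
\mathrm{Id}-\frac{(\Xi_1+\Xi_2)\otimes(\xi_2,0)}{|\xi_1|^2+|\xi_2|^2}.
\]
So $\Psi''_{xy}$ has corank one where $\mathcal D=\xi_1\cdot(\xi_2-\xi_1)$ vanishes. On $t=0$, \eqref{rho} gives $\xi=z/2$ and $\partial_t\xi=-3iz/|z|^2$. At our base point we find that $\mathcal D=0$, and that the derivatives of $\mathcal D$ in the central coordinates of $x$ and of $y$ both equal $-\frac34$. Prescribe the horizontal part of $y^{-1}x$ to be $(1+i)z_0$, and solve $\mathcal D=0$ for the central coordinate of $y$. This gives a local diffeomorphism $x\mapsto y(x)$ along whose graph $\Psi''_{xy}$ has corank one. Its left and right null directions depend smoothly on $x$.

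Let $\mathcal X(x)$ and $\mathcal Y(x)$ be the Euclidean cylinders of length $cR^{-1/3}$ and radius $cR^{-1/2}$, centred at $x$ and $y(x)$, whose axes have these two directions. Their volume is $v\sim R^{-d/2+1/6}$. If $\mathcal X(x)$ meets $\mathcal X(x')$, their directions differ by $O(R^{-1/3})$, so $x'$ lies in a fixed dilate of $\mathcal X(x)$. The same holds for the cylinders $\mathcal Y$ and their centres. Choose a maximal family $\{x_j\}$ near the base point for which the $\mathcal X_j=\mathcal X(x_j)$ are disjoint and the $\mathcal Y_j=\mathcal Y(x_j)$ are disjoint. It has $\gtrsim1/v$ members. With $y_j=y(x_j)$, Taylor's formula gives
\[
\Psi(x,y)=\Psi(x,y_j)+\Psi(x_j,y)-\Psi(x_j,y_j)+O(c/R)\qquad\text{on }\mathcal X_j\times\mathcal Y_j .
\]
Put $G_j=1_{\mathcal Y_j}e^{-iR\Psi(x_j,\cdot)}$. Since $d_y\Psi\ne0$, we have $\int_{\mathcal Y_j}e^{-2iR\Psi(x_j,y)}dy=o(v)$. Hence for $G=G_j$ and $x\in\mathcal X_j$ the integral in \eqref{osc} has modulus $\gtrsim v$. Now take $G=\sum_j\pm G_j$ with random signs. Khintchine's inequality yields
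\[
R^{-\alpha-3/2}\,v\,R^{Q/p}\lesssim R^{-1+1/p_1}R^{Q/p_2},
\]
that is, $\alpha\ge d(1/p_1-\frac12)-\frac13$. All the necessary conditions are proved.

\section*{Appendix: bilinear interpolation}

Parts (1) and (2) of the Main Theorem follow from Theorems \ref{th1} and \ref{th2}. By Theorems \ref{th1}--\ref{th4} and symmetry, $\|T_R\|\lea R^{\alpha_0}$ holds with
\[
\alpha_0=0,\quad\tfrac d2,\quad\tfrac d2-\tfrac14,\quad\tfrac d2-\tfrac14,\quad d-\tfrac12
\]
at the points $(\frac1{p_1},\frac1{p_2})=(\frac12,\frac12)$, $(1,0)$, $(1,\frac12)$, $(\frac12,1)$, $(1,1)$ respectively. Region IV is the triangle spanned by the first three points. Region V lies in the square spanned by the first point and the last three. The thresholds in parts (3) and (4) are affine in $(\frac1{p_1},\frac1{p_2})$ and take the listed values at these vertices. The bilinear Riesz-Thorin theorem, which allows target exponents $p<1$ (see \cite{GM}), gives $\|T_R\|\lea R^{\alpha_0}$ throughout both regions, with $\alpha_0$ the stated threshold. Finally, for $p\le1$,
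\[
\|S^\alpha(f,g)\|_p^p\le\sum_RR^{-\alpha p}\|T_R(f,g)\|_p^p\lesssim\|f\|_{p_1}^p\|g\|_{p_2}^p
\]
if $\alpha>\alpha_0$ and $\ep$ is small enough. This completes the proof of the Main Theorem.

\end{document}
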